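\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\pf}{\noindent{\bf Proof.\hspace{2mm}}}
\newcommand{\ef}{\hfill$\blacksquare$\vskip 3mm}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\vH}{{\mathcal H}}
\newcommand{\vC}{{\mathcal C}}
\newcommand{\Sa}{\Sigma_{\rm acc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Number of eigenvalues for almost every coupling]{Number of eigenvalues of non-selfadjoint Schr\"odinger operators for almost every coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

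\begin{abstract}
A complex potential decaying faster than any power may create infinitely many eigenvalues. We show that this happens only for exceptional coupling constants. If $n\ge3$ and $V\in L^{n/2}(\bR^n)$, then $-\Delta+\lambda V$ has finitely many eigenvalues for all $\lambda\in\bC$ outside a set of length zero, and the distribution of their number obeys a bound depending only on $\|V\|_{n/2}$. For potentials of size $O(\w{x}^{-\rho})$, $\rho>1$, in any dimension, the couplings for which eigenvalues accumulate at a positive energy form a set of length zero if $\rho>3/2$, and of Hausdorff dimension at most $2/(2\rho-1)$ otherwise. This dimension is optimal for $1<\rho<3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex-valued potential on $\bR^n$, relatively form-compact with respect to $-\Delta$, and let $-\Delta+V$ be the associated $m$-sectorial operator on $L^2(\bR^n)$. Its essential spectrum is $[0,\infty[$. The rest of its spectrum consists of isolated eigenvalues, and we write $N(V)\le\infty$ for the sum of their algebraic multiplicities. We ask when $N(V)$ is finite and how large it can be.

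If $V$ is real and $n\ge3$, the Cwikel--Lieb--Rozenblum (CLR) inequality $N(V)\le C_n\int|V|^{n/2}$ answers both questions. For complex potentials, Pavlov \cite{pav1} obtained finiteness in dimensions one and three when $V=O(e^{-c|x|^{1/2}})$. He also showed \cite{pav2}, on the half-line with a complex boundary condition, that eigenvalues may accumulate at a positive energy as soon as the exponent $1/2$ is lowered. Bounds on $N(V)$ were proved by Frank, Laptev and Safronov \cite{fls} for exponentially decaying potentials in odd dimensions, and by Borichev, Frank and Volberg \cite{bfv} for Jacobi matrices in Pavlov's class. For potentials in Lebesgue spaces, one knows that $N(V)=0$ if $\|V\|_{n/2}$ is small \cite{fr1}, and there are estimates on the rate at which eigenvalues approach $[0,\infty[$, see \cite{fs,fr3}. On the negative side, the CLR inequality fails \cite{bps}, and for $p>(n+1)/2$ an $L^p$ potential may have eigenvalues accumulating at every point of $[0,\infty[$, see \cite{bo,bc}.

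Our starting point is the preprint \cite{w1} of X.~P.~Wang, whose aim is finiteness under polynomial decay. Its Theorem 1.1 asserts that short-range potentials never produce accumulation at a positive energy. The argument rests on the absence of spectral singularities (\cite[Lemma 2.1 (a)]{w1}), and neither statement holds for all potentials: see Section 6 below. The analysis of the threshold zero is not affected and appears in \cite{w2}. We shall prove that Wang's assertion, for his full range of decay rates, is true for almost every coupling constant, and that finiteness holds in the same sense in the whole CLR class. The closest result we know is due to Faupin \cite{fa}, who showed that the absence of spectral singularities is generic in the sense of Baire for the nuclear optical model.

Consider first the family $H(\lambda)=-\Delta+V_0+\lambda V$, $\lambda\in\bC$, where
\begin{equation}\label{sr}
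|V_0(x)|+|V(x)|\le C\w{x}^{-\rho},\qquad \rho>1 .
\end{equation}
Put $R_0(k)=(-\Delta-k^2)^{-1}$ for $\Im k>0$, and keep this notation for the boundary values. A real $k\neq0$ is called {\it singular} for $H(\lambda)$ if $1+(V_0+\lambda V)R_0(k)$ is not invertible on $L^{2,\rho/2}$; then $k^2$ is a spectral singularity. We need to exclude singularities which do not move with $\lambda$, so we assume that
\begin{equation}\label{nd}
\mbox{no real $k\ne0$ is singular for all $\lambda\in\bC$.}
\end{equation}
Real short-range potentials have no singular $k\neq 0$ (\cite{ag,ka}). Thus (\ref{nd}) is automatic if $V_0$ is real, in particular if $V_0=0$. Let $\Sigma$ be the set of $\lambda$ for which some real $k\neq0$ is singular. Let $\Sa$ be the set of $\lambda$ for which the eigenvalues of $H(\lambda)$ accumulate at some point of $]0,\infty[$. One has $\Sa\subset\Sigma$. We write $\vH^d$ for the $d$-dimensional Hausdorff measure in $\bC$ and $\dim$ for the Hausdorff dimension.

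\begin{theorem}\label{th1}
Let $n\ge1$.

(a). Assume (\ref{sr}) with $1<\rho\le3/2$, and (\ref{nd}). Then
\[
\dim\Sa\le\dim\Sigma\le\frac{2}{2\rho-1}<2 .
\]

(b). Assume (\ref{sr}) with $\rho>3/2$, and (\ref{nd}). Then $\Sigma$ is contained in a countable union of rectifiable curves, and $\vH^1(\Sa)=0$.

(c). For every $\rho\in\,]1,3/2[$ and $d<2/(2\rho-1)$, there are radial potentials $V_0$, $V$ satisfying (\ref{sr}) and (\ref{nd}) for which $\dim\Sa>d$.
\end{theorem}

The next result requires no pointwise decay and covers all energies.

\begin{theorem}\label{th2}
Let $n\ge3$ and $V\in L^{n/2}(\bR^n;\bC)$. Then
\[
\vH^1\big(\{\lambda\in\bC;\ N(\lambda V)=\infty\}\big)=0 .
\]
In particular, $-h^2\Delta+V$ has finitely many eigenvalues in $\bC\setminus[0,\infty[$ for almost every $h>0$, and $N(e^{i\theta}V)<\infty$ for almost every $\theta\in\bR$.
\end{theorem}

The space $L^{n/2}$ cannot be replaced by $L^p$ with $p>n/2$, as the real potentials $-\w{x}^{-\rho}$, $n/p<\rho<2$, show. The proof also gives an open set of couplings of full area for which there is no spectral singularity. Finiteness of the sets of eigenvalues and of spectral singularities is a standing hypothesis in non-selfadjoint scattering theory (\cite{ff}).

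We then estimate the number of eigenvalues. The following bound is a substitute for the CLR inequality. It counts all the eigenvalues and involves the potential only through its $L^{n/2}$ norm.

\begin{theorem}\label{th3}
Let $n\ge3$ and $A>0$. There are $C,c>0$, depending only on $n$ and $A$, such that
\begin{equation}\label{clr}
{\rm area}\,\{\lambda\in\bC;\ |\lambda|\le1,\ N(\lambda V)>m\}\le Cm^{-c},\qquad m\ge1,
\end{equation}
for every complex-valued $V$ with $\|V\|_{n/2}\le A$.
\end{theorem}

We do not know the best exponent $c$, nor whether the exceptional set in Theorem \ref{th2} can have dimension one. It can be non-empty (Remark \ref{pav}).

Since a set of length zero meets every line in a null set, Theorem \ref{th1} (b) applies to the dissipative families of \cite{w1}, with no smallness of the absorption.

\begin{cor}\label{cor}
Let $n\ge2$ and $\rho'>2$. Let $V_1,V_2$ be bounded real functions with $V_1(r\theta)=q(\theta)r^{-2}+O(r^{-\rho'})$ as $r\to\infty$ and $0\le V_2\le C\w{x}^{-\rho'}$. Assume that $V_2>0$ on some non-empty open set, that $q$ is continuous, and that $-\Delta_{\bS^{n-1}}+q>-(n-2)^2/4$. Then $N(V_1-i\lambda V_2)<\infty$ for almost every $\lambda>0$.
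\end{cor}

Indeed, the eigenvalues form a bounded set. Under these hypotheses they do not accumulate at zero for any $\lambda>0$ (\cite[Lemma 2.2 and Section 3]{w1}, \cite{w2}). Theorem \ref{th1} (b) with $\rho=2$ takes care of the positive energies.

The paper is organized as follows. In Section 2, we show by an argument of Sard type that the size of $\Sigma$ and $\Sa$ is governed by the Sobolev regularity in $k$ of a finite matrix. The usual H\"older continuity of the resolvent, of order less than $\rho-1$, falls short by half a derivative. In Section 3, we recover this half derivative from the energy flux through a light cone. Section 4 treats $L^{n/2}$ potentials, and Section 5 contains the proof of Theorem \ref{th3}. The examples are built in Section 6, using an inverse problem solved in Appendix A. Removing the outgoing phase $e^{ik|x|}$ from the resolvent, as we do throughout, is a classical device (\cite{is,va}).

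\medskip
\noindent{\bf Notation.} $\w{x}=(1+|x|^2)^{1/2}$, $L^{2,\sigma}=\w{x}^{-\sigma}L^2(\bR^n)$ and $\bC_+=\{\Im k>0\}$. The norm and the operator norm on $L^2$ are both written $\|\cdot\|$. We use the bilinear pairing $(f,g)=\int fg$ and the corresponding transpose $B^t$. The dyadic numbers are $1,2,4,\dots$

\section{Reduction to a scalar equation}

Under (\ref{sr}), put $v=\w{x}^{-\rho/2}$. In the setting of Theorem \ref{th2}, put $V_0=0$ and $v=|V|^{1/2}$. In both cases $V_0+\lambda V=vU_\lambda v$, where $U_\lambda$ is a bounded function, affine in $\lambda$. The operator
\[
K(k)=vR_0(k)v
\]
is compact on $L^2$, holomorphic in $\bC_+$, norm continuous on $\overline{\bC}_+\setminus\{0\}$, and tends to $0$ as $|k|\to\infty$. This is the limiting absorption principle \cite{ag} in the first case, and it is recalled in Section 4 in the second. For $k\in\bC_+$, the number $k^2$ is an eigenvalue of $H(\lambda)$ if and only if $1+U_\lambda K(k)$ is not invertible. For real $k$, non-invertibility means that $k$ is singular. We take this as the definition in the second case, where (\ref{nd}) holds because $U_0=0$.

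The resolvent $R_0(k)$ is the convolution with
\[
G_k(z)=e^{ik|z|}\gamma(k,|z|),
\]
where $\gamma$ is given by a Hankel function and is holomorphic for $k\notin-i[0,\infty[$. We shall use the standard bound
\begin{equation}\label{g1}
|\gamma(k,r)|\le C(|k|+|k|^{-1})^n(1+r^{1-n}),\qquad \Im k\ge0,
\end{equation}
and, for $n\ge3$ and locally uniformly in $k$,
\begin{equation}\label{g2}
|\gamma|\le Cr^{2-n}\quad(r\le2),\qquad |\partial_r^j\gamma|\le C_jr^{-\frac{n-1}2-j}\quad(r\ge1).
\end{equation}

Let $k_0\in\bR\setminus\{0\}$ and $\lambda_0\in\bC$. Since $1+U_{\lambda_0}K(k_0)$ is Fredholm of index zero, it becomes invertible after adding an operator $L=\sum_{j=1}^p(\psi_j,\cdot)\phi_j$. By density we may take $\phi_j,\psi_j\in L^2$ with compact support. For $(k,\lambda)$ near $(k_0,\lambda_0)$, $\Im k\ge0$, set
\[
E(k,\lambda)=(1+U_\lambda K(k)+L)^{-1},\qquad F(k,\lambda)=\det\big(\delta_{ij}-(\psi_i,E\phi_j)\big).
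\]
As $1+U_\lambda K=(1-LE)E^{-1}$, this operator is invertible exactly when $F\ne0$. Let $1/2<s\le1$. We say that $(P_s)$ holds if, for all such $k_0,\lambda_0,L$, the functions $k\mapsto(\psi_i,E(k,\lambda)\phi_j)$ are bounded in $H^s(I)$ for some compact interval $I$ centered at $k_0$, uniformly for $\lambda$ near $\lambda_0$.

\begin{prop}\label{sard}
Assume (\ref{nd}) and $(P_s)$. Then $\dim\Sigma\le1/s$. If $s=1$, then $\Sigma$ is contained in a countable union of rectifiable curves and $\vH^1(\Sa)=0$.
\end{prop}

\pf Countably many of the above neighborhoods cover $(\bR\setminus\{0\})\times\bC$, so it suffices to work in one of them. By (\ref{nd}) and the analytic Fredholm theorem, $F(k,\cdot)\not\equiv0$ for every real $k$. Let $Z_m$, $m\ge1$, be the set of $(k,\lambda)$ with $k$ real such that $F(k,\cdot)$ has a zero of order exactly $m$ at $\lambda$.

Given $(k_1,\lambda_1)\in Z_m$, choose a disc $D$ around $\lambda_1$ and a closed half-disc $\omega\subset\overline\bC_+$ centered at $k_1$, with diameter $J$, such that for all $k\in\omega$ the function $F(k,\cdot)$ has no zero on $\partial D$ and exactly $m$ zeros $\mu_1(k),\dots,\mu_m(k)$ in $D$. Countably many of the sets $J^\circ\times D$ cover $Z_m$, so again we consider only one. The functions continuous on $\omega$, holomorphic inside and of class $H^s$ on $J$ form an algebra, which contains the inverses of its zero-free elements. It therefore contains
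\[
\sum_i\mu_i(k)^j=\frac1{2\pi i}\int_{\partial D}\mu^j\,\frac{\partial_\mu F(k,\mu)}{F(k,\mu)}\,d\mu,
\]
and hence also
\[
\beta=\frac1m\sum_i\mu_i,\qquad c_j=\sum_i(\mu_i-\beta)^j,\quad 1\le j\le m .
\]
If $(k,\lambda)\in Z_m\cap(J\times D)$, all the $\mu_i(k)$ equal $\lambda$. Thus
\begin{equation}\label{curve}
\lambda=\beta(k),\qquad c_1(k)=\dots=c_m(k)=0 .
\end{equation}
Divide $J$ into $N$ equal intervals $J'$. Morrey's inequality on each of them gives $\sum_{J'}({\rm diam}\,\beta(J'))^2\le CN^{1-2s}$. By H\"older's inequality, $\sum_{J'}({\rm diam}\,\beta(J'))^{1/s}\le C$, so that $\vH^{1/s}(\beta(J))<\infty$. For $s=1$, $\beta$ is absolutely continuous on $J$. This proves the statements on $\Sigma$.

Let now $s=1$. For every measurable $X\subset J$,
\begin{equation}\label{ac}
\vH^1(\beta(X))\le\int_X|\beta'| .
\end{equation}
If some $c_j$ is not identically zero on $\omega$, its zeros in $J$ form a null set, by the theorem of F.\ and M.\ Riesz. Then (\ref{curve}) and (\ref{ac}) show that $Z_m\cap(J\times D)$ contributes only an $\vH^1$-null set of $\lambda$.

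Otherwise, Newton's identities give $\mu_1=\dots=\mu_m=\beta$ on $\omega$. Suppose that $\lambda\in D$ and that zeros of $F(\cdot,\lambda)$ in $\bC_+$ accumulate at $k_*\in J^\circ$. They are zeros of
\[
g(k)=\frac{\beta(k)-\beta(k_*)}{k-k_*}.
\]
Assume that $\beta|_J$ is differentiable at $k_*$. Then $g|_{\partial\omega}$ is continuous, and $g=O(|k-k_*|^{-1})$ in $\omega$. By the Phragm\'en--Lindel\"of principle $g$ is bounded. It is therefore the harmonic extension of its boundary values, and so it is continuous on $\omega$. It follows that $\beta'(k_*)=0$. Thus $\lambda\in\beta(X)$, where $X$ is the set of points at which $\beta'$ vanishes or does not exist, and $\vH^1(\beta(X))=0$ by (\ref{ac}). \ef

To check $(P_s)$ we remove the outgoing phase. For real $k\neq0$ and $a\ge0$, put
\[
\Theta(k)=\w{x}^ae^{-ik|x|},\qquad K_a=\Theta K\Theta^{-1},\qquad B=1+U_\lambda K_a+\Theta L\Theta^{-1}.
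\]
Suppose that $K_a(k)$ is compact and norm continuous. The operator $\Theta^{-1}$ is bounded and injective, and $\Theta^{-1}B=E^{-1}\Theta^{-1}$. So $B$ is injective, hence invertible, and
\begin{equation}\label{conj}
E\phi_j=\Theta^{-1}B^{-1}\Theta\phi_j .
\end{equation}
The same formula holds for $E^t\psi_i$, with $B$ replaced by $1+K_aU_\lambda+\Theta L^t\Theta^{-1}$. Because of the compact supports, $\Theta^{\pm1}\phi_j$, $\Theta^{\pm1}\psi_j$, $\Theta L\Theta^{-1}$ and $\Theta L^t\Theta^{-1}$ are smooth in $k$.

\section{Positive energies for short-range potentials}

Fix $1/2<s\le1$ and $\chi\in C_0^\infty(\bR\setminus\{0\})$. For Hilbert space valued $L^2$ functions of $k\in\bR$, let $\Pi_\tau^\pm$ be the projection onto the functions $\int_{\pm t>\tau}e^{ikt}g(t)\,dt$, and let $\Pi_\tau=\Pi^+_\tau+\Pi^-_\tau$. Then $\|u\|_{H^s}^2$ is equivalent to $\|u\|^2+\sum_\tau\tau^{2s}\|\Pi_\tau u\|^2$, the sum being over dyadic $\tau$. Define
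\[
\Gamma(k)f(\theta)=\int e^{ik(|y|-\theta\cdot y)}f(y)\,dy,\qquad\theta\in\bS^{n-1}.
\]

\begin{lemma}\label{far}
For $\sigma>s$, one has $\|\chi\Gamma f\|_{H^s(\bR;L^2(\bS^{n-1}))}\le C\|f\|_{L^{2,\sigma}}$.
\end{lemma}

\pf We may assume that $\chi$ is supported in a compact interval $J\not\ni0$. Write $\|\cdot\|_J$ for the norm of $L^2(J\times\bS^{n-1})$, and $p=|y|-\theta\cdot y$. Let $f$ be supported in $\{|y|\le R\}$, $R\ge1$. The trace theorem of \cite{ah} states that $\|\hat f(k\,\cdot)\|_{L^2(\bS^{n-1})}\le CR^{1/2}\|f\|$ for such $f$ and $k\in J$. Since $p$ is a polynomial in $\theta$ with coefficients $O(R)$, it gives
\begin{equation}\label{tr}
\|\partial_k^j\Gamma f\|_J\le C_jR^{j+1/2}\|f\| .
\end{equation}

For a compactly supported vector field $g\in L^2$, set $\Gamma({\rm div}\,g)=-\int\nabla e^{ikp}\cdot g$. We claim that
\begin{equation}\label{flux}
\|\Gamma({\rm div}\,g)\|_J\le C\|g\| .
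\end{equation}
Let $\Phi\in C_0^\infty(J^\circ\times\bS^{n-1})$. The function $u(t,y)=\iint e^{ik(t-\theta\cdot y)}\Phi\,dk\,d\theta$ solves the wave equation, and its energy is at most $C\|\Phi\|_J^2$ by Plancherel's formula. One has
\[
\frac d{dt}\int_{|y|<t}(|\partial_tu|^2+|\nabla u|^2)\,dy=\int_{|y|=t}\Big|\nabla u+\frac y{|y|}\partial_tu\Big|^2 .
\]
Integrating over $t>0$, we get $\|\nabla[u(|y|,y)]\|\le C\|\Phi\|_J$. Since
\[
\iint\Phi\,\Gamma({\rm div}\,g)\,dk\,d\theta=-\int\nabla[u(|y|,y)]\cdot g\,dy,
\]
the claim follows by duality.

Next, $|\nabla p|^2=2p/|y|$ and $\Delta p=(n-1)/|y|$ for $y\ne0$. Hence $|y|\Delta e^{ikp}=(ik(n-1)-2k^2p)e^{ikp}$, and for $f_1\in C_0^\infty$ an integration by parts gives
\[
2ik^2\partial_k\Gamma f_1=\Gamma\big({\rm div}\,\nabla(|y|f_1)\big)-ik(n-1)\Gamma f_1 .
\]
By (\ref{flux}),
\begin{equation}\label{der}
\|\partial_k\Gamma f_1\|_J\le C\big(\|\nabla(|y|f_1)\|+\|\Gamma f_1\|_J\big).
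\end{equation}

Given $\tau\ge1$, let $f_1$ be a mollification of $f$ at scale $\ell=(R/\tau)^{1/2}$. Then $f=f_1+{\rm div}\,g$, where $f_1$ and $g$ are supported in $\{|y|\le2R\}$, $\|g\|\le C\ell\|f\|$ and $\|\nabla f_1\|\le C\ell^{-1}\|f\|$. From (\ref{tr})--(\ref{der}),
\[
\|\Pi_\tau\chi\Gamma f\|\le C\big(\ell+\tau^{-1}(R\ell^{-1}+R^{1/2})\big)\|f\|\le C(R/\tau)^{1/2}\|f\| .
\]
We use this for $\tau\le R^{1+\eps}$. For larger $\tau$ we use the bound $C_jR^{1/2}(R/\tau)^j\|f\|$ given by (\ref{tr}), with $j$ large. Since $s>1/2$, summation yields $\|\chi\Gamma f\|_{H^s}\le C_\eps R^{s+\eps}\|f\|$ for any $\eps>0$. A dyadic decomposition of a general $f$ in $|y|$ ends the proof. \ef

This regularity passes to the resolvent by analyticity. Set $\tilde R(k)=e^{-ik|x|}R_0(k)e^{ik|x|}$.

\begin{lemma}\label{near}
For $\sigma>s$ and $\sigma_0>1/2$, one has $\|\chi\tilde Rf\|_{H^s(\bR;L^{2,-\sigma_0})}\le C\|f\|_{L^{2,\sigma}}$.
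\end{lemma}

\pf We may assume $\sigma_0\le\sigma$. Replace $\tilde R$ by $1_{X}\tilde R1_{X}$ and $\Gamma$ by $\Gamma1_{X}$, where $X$ is a large ball. It is enough to obtain constants independent of $X$.

Let $h(k)=k^m(k+i)^{-2m}$ with $m$ large. The phases $|x-y|+|y|-|x|$ and $|y|-\theta\cdot y$ are non-negative. By (\ref{g1}), the families
\[
h\tilde R:L^{2,\sigma_0}\to L^{2,-\sigma_0},\qquad h\Gamma:L^{2,\sigma_0}\to L^2(\bS^{n-1})
\]
are therefore bounded and continuous on $\overline\bC_+$ and holomorphic in $\bC_+$. For real $k$, the limiting absorption principle, the trace theorem and a scaling bound the norms of $\tilde R$ and $\Gamma$ by a constant times a fixed power of $|k|+|k|^{-1}$, independently of $X$. By the maximum principle, $h\tilde R$ and $h\Gamma$ are bounded in $\overline\bC_+$ independently of $X$.

For real $k\ne0$, Stone's formula reads $\tilde R-\tilde R^*=c(k)\Gamma^*\Gamma$ with a smooth scalar $c(k)$. Thus
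\begin{equation}\label{two}
\chi\tilde Rf=(h\tilde R)\,\frac{\chi f}h=(h\tilde R)^*\,\frac{\chi f}{\bar h}+(h\Gamma)^*\,\frac{c\chi\Gamma f}{\bar h}.
\end{equation}
If $Y$ is bounded and holomorphic in $\bC_+$, the Paley--Wiener theorem gives $\Pi^-_\tau Y=\Pi^-_\tau Y\Pi^-_\tau$ and $\Pi^+_\tau Y^*=\Pi^+_\tau Y^*\Pi^+_\tau$. We apply $\Pi^-_\tau$ to the first expression in (\ref{two}) and $\Pi^+_\tau$ to the second, and find
\[
\|\chi\tilde Rf\|_{H^s}\le C\|f\|_{L^{2,\sigma_0}}+C\|\bar h^{-1}c\chi\Gamma f\|_{H^s}.
\]
Lemma \ref{far} bounds the last term. \ef

Lemma \ref{near} concerns a fixed vector $f$ and does not give regularity in operator norm. This weaker property is still enough to invert.

\begin{lemma}\label{inv}
Let $I$ be a compact interval and let $B(k)$, $k\in I$, be a norm continuous family of invertible operators on $L^2$. Assume that $\|B(k)^{-1}\|\le M$, and that $\|B(\cdot)f\|_{H^s(I;L^2)}\le M\|f\|$ for all $f\in L^2$. Then $\|B^{-1}g\|_{H^s(I;L^2)}\le C(M,s,I)\|g\|_{H^s(I;L^2)}$.
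\end{lemma}

\pf By even reflection and rescaling, we replace $I$ by the circle $\bR/2\pi\bZ$. Mollifying in $k$, we may assume that $B$ and $g$ are smooth; by norm continuity, the hypotheses persist with $2M$ in place of $M$. Write $u=B^{-1}g=\sum_ju_je^{ijk}$ and $\delta_hu=u(\cdot+h)-u$. Then
\[
\delta_hu(k)=B(k+h)^{-1}\Big(\delta_hg(k)-\sum_je^{ijk}(\delta_hB)(k)u_j\Big).
\]
Let $[u]=(\int\|\delta_hu\|^2|h|^{-1-2s}dh)^{1/2}$ if $s<1$, and $[u]=\sup_h\|\delta_hu\|/|h|$ if $s=1$. Minkowski's inequality gives $[u]\le C([g]+\sum_j\|u_j\|)$. Since $s>1/2$, one has $\sum_j\|u_j\|\le\eps[u]+C_\eps\|u\|$ for every $\eps>0$. Finally $\|u\|\le C\|g\|$, and the lemma follows. \ef

\noindent{\bf Proof of Theorem \ref{th1} (a) and (b).} Let $1/2<s\le1$ with $s<\rho-1/2$. Choose $a\ge0$ with $\rho/2+a>s$ and $\rho/2-a>1/2$. The operator
\[
K_a(k)=\w{x}^{a-\rho/2}\tilde R(k)\w{x}^{-a-\rho/2}
\]
is compact and norm continuous, by the limiting absorption principle and the strong continuity of $e^{ik|x|}$. By Lemma \ref{near}, the family $B$ in (\ref{conj}) satisfies the hypotheses of Lemma \ref{inv} on an interval around $k_0$, uniformly for $\lambda$ near $\lambda_0$. Hence $(\psi_i,E\phi_j)=(\Theta^{-1}\psi_i,B^{-1}\Theta\phi_j)$ is bounded in $H^s$, which is $(P_s)$. We apply Proposition \ref{sard}, with $s\uparrow\rho-1/2$ in case (a) and $s=1$ in case (b). \ef

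\section{Finiteness in the class $L^{n/2}$}

From now until the end of Section 5, $n\ge3$ and $v=|V|^{1/2}\in L^n$. Let $1=\sum_t\varphi_t$ be a standard smooth dyadic partition of unity on $\bR^n$, with $\varphi_1$ supported in $\{|z|\le2\}$ and $\varphi_t$ in $\{t/2\le|z|\le2t\}$ for $t\ge2$. Let $K^t(k)$ be the operator with kernel $v(x)(\varphi_tG_k)(x-y)v(y)$. (This is not a transpose; all these operators are symmetric for $(\cdot,\cdot)$.) For dyadic $r$, let $\chi_r$ be the characteristic function of $\{r\le\w{x}<2r\}$.

In the next three lemmas $k$ stays in a fixed compact subset of $\overline\bC_+\setminus\{0\}$, and the constants depend on $v$ only through a factor $\|v\|_n^2$. The proofs allow two different functions $v_1,v_2$ on the two sides of $R_0$, the factor being then $\|v_1\|_n\|v_2\|_n$. The first lemma is a localized form of the estimate behind the uniform Sobolev inequality of \cite{krs}.

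\begin{lemma}\label{block}
Let $X,X'$ be balls of radii $r,r'\in[1,\infty]$. For $l=0,1$,
\[
\|1_X\,\partial_k^lK^t\,1_{X'}\|\le Ct^{\,l-1+\frac1n}\big(\min(r,t)\min(r',t)\big)^{\frac12-\frac1n}.
\]
In particular, $\|K^t\|\le Ct^{-1/n}$.
\end{lemma}

\pf Let $1/q=1/2-1/n$. By H\"older's inequality, it suffices to bound the convolution with $g=\varphi_t\partial_k^lG_k$ from $L^{q'}(X')$ to $L^q(X)$. For $t=1$ this is the Hardy--Littlewood--Sobolev inequality. For $t\ge2$, the norm from $L^1$ to $L^\infty$ is at most $Ct^{l-(n-1)/2}$. By interpolation with parameter $2/n$, it remains to bound the norm from $L^2(X')$ to $L^2(X)$ by $Ct^l(\min(r,t)\min(r',t))^{1/2}$.

If $\Im k\ge|\Re k|$, then $\|g\|_1\le C$ and we are done. Otherwise $|\Re k|\ge c>0$, and by (\ref{g2}) $g=e^{i|z|\Re k}g_0$ with $|\partial^\nu g_0|\le C_\nu t^{l-(n-1)/2-|\nu|}$. After a conic partition of unity, we may assume that $|z_1|\ge c|z|$ on the support of $g$. There the Hessian of $|z|$ in $z'=(z_2,\dots,z_n)$ is positive definite and of size $1/t$. By stationary phase, the Fourier transform of $g$ in $z'$ is $O(t^l)$, uniformly. Hence
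\[
\|(g*f)(x_1,\cdot)\|_{L^2(\bR^{n-1})}\le Ct^l\int_{|x_1-y_1|\le2t}\|f(y_1,\cdot)\|_{L^2(\bR^{n-1})}\,dy_1 .
\]
Schur's test in the variables $x_1,y_1$ gives the result. \ef

Summing over $t$ and scaling, we recover the bound $\|v_1R_0(k)v_2\|\le C\|v_1\|_n\|v_2\|_n$ of \cite{krs}, uniformly in $k\in\overline\bC_+$. Approximating $v$ by test functions, we see that $K(k)$ has the properties listed in Section 2, and that it is also compact and continuous at $k=0$. Put
\[
\alpha=\frac1{2n},\qquad\Omega=\{k;\ 1\le|k|\le2,\ \Im k\ge0\}.
\]

\begin{lemma}\label{weight}
Let $a=1/2-\eps$ with $0<\eps<\alpha$, and let $x_0,x_1\in\bR^n$.

(a). $\|\w{x-x_0}^{\pm a}K(k)\w{x-x_0}^{\mp a}\|\le C$.

(b). $\|\w{x-x_0}^{-a}(K(k)-K(k'))\w{x-x_1}^{-a}\|\le C|k-k'|^{2/3}$ for $k,k'\in\Omega$.

(c). On a compact interval $I\subset\bR\setminus\{0\}$, $K_a(k)$ is compact and of class $C^\alpha$ in operator norm.

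\noindent The constants do not depend on $x_0,x_1$.
\end{lemma}

\pf (a). By translation and transposition, we may take $x_0=0$ and the upper signs. Let $\chi_{t,r}=\chi_r$ for $r<8t$, and $\chi_{t,8t}=\sum_{r\ge8t}\chi_r$. We claim that
\begin{equation}\label{piece}
\|\w{x}^aK^t\chi_{t,r}\w{x}^{-a}\|\le C(r/t)^\eps r^{-1/n},\qquad r\le8t .
\end{equation}
If $r<8t$, the range is supported in $\{\w{x}\le Ct\}$, and Lemma \ref{block} gives the bound $C(t/r)^at^{-1/2}r^{1/2-1/n}$, which is (\ref{piece}). If $r\ge8t$, then $K^t\chi_r=(\chi_{r/2}+\chi_r+\chi_{2r})K^t\chi_r$. By almost orthogonality, the last piece thus has norm at most $C\|K^t\|\le Ct^{-1/n}$. This proves (\ref{piece}), whose right side is summable over $r$ and $t$.

(b). Since $a>1/2-1/n$, Lemma \ref{block} summed over dyadic balls gives
\[
\|\w{x-x_0}^{-a}\partial_k^lK^t\w{x-x_1}^{-a}\|\le Ct^{l-1+1/n}.
\]
So the left side in (b) is at most $C\sum_t\min(1,t|k-k'|)t^{-1+1/n}\le C|k-k'|^{1-1/n}$, and $1-1/n\ge2/3$.

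(c). Let $\Phi=\Theta K^t\chi_{t,r}\Theta^{-1}$. For real $k$ near $I$, its norm is bounded by the right side $m$ of (\ref{piece}). On the support of its kernel, the phase satisfies
\begin{equation}\label{delay}
0\le|x-y|+|y|-|x|\le2\min(|y|,|x-y|)\le4r .
\end{equation}
By (\ref{g2}) and the Hardy--Littlewood--Sobolev inequality, $\Phi$ extends holomorphically to a fixed complex neighborhood of $I$, with $\|\Phi\|\le Ce^{Cr}t^C\le me^{CN}$, where $N=r+\ln t$. By the two-constants theorem, $\|\Phi\|\le Cm$ within distance $c/N$ of $I$. Hence $\|\Phi'\|\le CNm$ on $I$, and $\|\Phi\|_{C^\alpha(I)}\le CN^\alpha m$. This is summable over $r$ and $t$ because $\alpha+\eps<1/n$. Compactness follows by approximating $v$ by test functions. \ef

The next estimate is the key to $(P_1)$. Lemma \ref{block} alone just fails to give it, and we gain a little more by integrating in $k$. Fix $\eps=1/(48n^3)$ and $a=1/2-\eps$.

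\begin{lemma}\label{bil}
Let $v$ have compact support and let $I\subset\bR\setminus\{0\}$ be a compact interval. If $u_1,u_2$ have norm at most $1$ in $C^\alpha(I;L^2)$, then
\[
\big\|(\Theta^{-1}u_1,(\partial_kK)\Theta^{-1}u_2)\big\|_{L^2(I)}\le C,
\]
with $C$ independent of the support of $v$.
\end{lemma}

\pf Let $Q_{R,r}(k)=(\chi_R\Theta^{-1}u_1,(\partial_kK)\chi_r\Theta^{-1}u_2)$. By symmetry we may assume $r\le R$. Only the terms $K^t$ with $t\le8R$ contribute, so Lemma \ref{block} gives
\begin{equation}\label{b1}
|Q_{R,r}|\le C(Rr)^{-a}R^{1/2}r^{1/2-1/n}\le CR^\eps r^{-1/(2n)} .
\end{equation}
We shall also prove
\begin{equation}\label{b2}
\|Q_{R,r}\|_{L^2(I)}\le CR^{\eps-1/(12n)}r^{n/2}.
\end{equation}
If $R<8r$, this follows from (\ref{b1}). Let $R\ge8r$, so that $|x-y|$ is comparable to $R$. By (\ref{g2}) and (\ref{delay}),
\[
e^{ik|x|}\partial_kG_k(x-y)e^{ik|y|}=e^{2ik|x|}\mu(k,x,y),\qquad|\mu|+|\partial_k\mu|\le CrR^{(3-n)/2}.
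\]
H\"older's inequality gives $\|\chi_rv\|\le Cr^{n/2-1}$. Integrating in $y$ first, we obtain
\[
Q_{R,r}(k)=\int e^{2ik|x|}\chi_R(x)v(x)u_1(k,x)f(k,x)\,dx,
\]
where $\|f\|_{C^\alpha(I;L^\infty)}\le CR^{\eps+1-n/2}r^{n/2}$. Divide $I$ into $N$ equal intervals, and on each of them replace $u_1$ and $f$ by their values at an endpoint $k_*$. Since $\|\chi_Rv\|\le CR^{n/2-1}$, the error is at most $CN^{-\alpha}R^\eps r^{n/2}$.

Let $g=\chi_Rvu_1(k_*)f(k_*)$ and $S_j=\{j\le|x|<j+1\}$. Majorizing $1_I$ by a Schwartz function and expanding the square, one finds
\[
\int_I\Big|\int e^{2ik|x|}g\,dx\Big|^2dk\le C\sum_{j}\Big(\int_{S_j}|g|\Big)^2\le C\|f(k_*)\|_\infty^2\sup_{j\le2R}\|v\|_{L^2(S_j)}^2 .
\]
For $j\le2R$, H\"older's inequality gives
\[
\|v\|_{L^2(S_j)}\le CR^{(n-1)(1/2-1/n)}\le CR^{n/2-1-1/6}.
\]
Adding the $N$ intervals, we get
\[
\|Q_{R,r}\|_{L^2(I)}\le CR^\eps r^{n/2}\big(N^{-\alpha}+N^{1/2}R^{-1/6}\big).
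\]
The choice $N\simeq R^{1/6}$ proves (\ref{b2}).

Take the geometric mean of (\ref{b1}) and (\ref{b2}), with weight $1/(2n^2)$ on the latter. It yields $\|Q_{R,r}\|_{L^2(I)}\le CR^{-\eps}$, which is summable over dyadic $r\le R$. \ef

\noindent{\bf Proof of Theorem \ref{th2}.} We check $(P_1)$. Let $K^{(m)}$, $K_a^{(m)}$, $E_m$ be the operators obtained on replacing $v$ by $v1_{\{|x|<m\}}$. By Lemma \ref{weight}, $K^{(m)}\to K$ and $K^{(m)}_a\to K_a$ uniformly near $k_0$, and the $K^{(m)}_a$ are bounded in $C^\alpha$. Let $I$ be a small interval around $k_0$, let $\lambda$ be near $\lambda_0$, and let $m$ be large. Then (\ref{conj}) and its transposed form show that $\Theta E_m\phi_j$ and $\Theta E_m^t\psi_i$ are uniformly bounded in $C^\alpha(I;L^2)$. Since $K^{(m)}$ is analytic on $I$,
\[
\partial_k(\psi_i,E_m\phi_j)=-\big(U_\lambda E_m^t\psi_i,(\partial_kK^{(m)})E_m\phi_j\big).
\]
By Lemma \ref{bil}, this is uniformly bounded in $L^2(I)$. Letting $m\to\infty$, we obtain $(P_1)$, and Proposition \ref{sard} gives $\vH^1(\Sa)=0$.

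The set $\Sigma_0$ of $\lambda$ for which $1+U_\lambda K(0)$ is not invertible is discrete. If $\lambda\notin\Sigma_0$, then $1+U_\lambda K(k)$ is invertible for small and for large $|k|$. If in addition $\lambda\notin\Sa$, the eigenvalues lie in a compact subset of $\bC\setminus[0,\infty[$, and so $N(\lambda V)<\infty$. \ef

The continuity of $K$ on $\bR\cup\{\infty\}$ shows that $\Sigma\cup\Sigma_0$ is closed. By Proposition \ref{sard} it has area zero, as announced in the Introduction.

\section{A universal estimate on the number of eigenvalues}

In this section $\|V\|_{n/2}\le A$, and constants depend only on $n$ and $A$ unless otherwise indicated. We write $U_\lambda=\lambda U$ with $|U|\le1$, and $T(k)=UK(k)$. We begin with a quantitative version of Proposition \ref{sard}.

\begin{lemma}\label{quant}
Let $F(k,\lambda)$ be continuous on $\Omega\times\{|\lambda|\le4\}$, holomorphic in $\lambda$ for $|\lambda|<4$ and in $k$ inside $\Omega$. Assume that
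\[
F(k,0)=1,\qquad|F|\le M,\qquad|F(k,\lambda)-F(k',\lambda)|\le M|k-k'|^{2/3}.
\]
There are $C,c>0$ depending only on $M$ with the following property. For $0<\eps<1$ and all $|\lambda|\le1$ outside a set of area at most $C\eps^c$, one has $|F(\cdot,\lambda)|\ge\eps$ on $\partial\Omega$, and $F(\cdot,\lambda)$ has at most $C\eps^{-3/2}$ zeros in $\Omega$.
\end{lemma}

\pf For $|\lambda|\le1$, one has $|\partial_\lambda^jF|\le M3^{-j}j!$. Expanding $F(k,0)=1$ around $\lambda$, we find $m=m(M)$ such that
\[
\max_{j\le m}|\partial_\lambda^jF(k,\lambda)|\ge\frac1{2m+2}.
\]
Put $\eps_j=\eps^{16^{-j}}$. We may assume $\eps$ so small that $\eps_m\le1/(2m+2)$. If $|F(k,\lambda)|<\eps$ for some $k\in\partial\Omega$, there is then $j<m$ with
\[
|\partial_\lambda^jF(k,\lambda)|<\eps_j,\qquad|\partial_\lambda^{j+1}F(k,\lambda)|\ge\eps_{j+1}.
\]
These derivatives are also H\"older continuous of order $2/3$ in $k$. So there is a point $k'$, taken from a fixed set of $C\eps_j^{-3/2}$ points of $\partial\Omega$, such that $g=\partial_\lambda^jF(k',\cdot)$ satisfies
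\begin{equation}\label{bad}
|g(\lambda)|<2\eps_j,\qquad|g'(\lambda)|\ge\eps_{j+1}/2 .
\end{equation}
Cover the unit disc by $C\eps_{j+1}^{-2}$ small squares, on each of which $g'$ varies by less than $\eps_{j+1}/4$. On a square containing a solution of (\ref{bad}), one has $|g(\lambda)-g(\lambda')|\ge\eps_{j+1}|\lambda-\lambda'|/4$. The solutions in that square thus form a set of diameter at most $16\eps_j/\eps_{j+1}$. The total area is at most
\[
C\sum_{j<m}\eps_j^{-3/2}\eps_{j+1}^{-2}(\eps_j/\eps_{j+1})^2=C\sum_{j<m}\eps_j^{1/4}\le C\eps^c .
\]
If $|F(\cdot,\lambda)|\ge\eps$ on $\partial\Omega$, divide $\partial\Omega$ into $C\eps^{-3/2}$ arcs on which $F$ varies by less than $\eps/2$. The argument principle gives the bound on the zeros. \ef

\begin{prop}\label{one}
For $j\in\bZ$, $0<\eps<1$ and all $|\lambda|\le1$ outside a set of area at most $C\eps^c$, the eigenvalues $k^2$ of $-\Delta+\lambda V$ with $k\in2^j\Omega\cap\bC_+$ have total multiplicity at most $C\eps^{-3/2}$.
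\end{prop}

\pf The scaling $V\mapsto4^{-j}V(2^{-j}\cdot)$ preserves the norm, so we take $j=0$. Tile $\bR^n$ by unit cubes $Q$. For $\delta>0$, we first construct an orthogonal projection $P=\bigoplus_QP_Q$, with $P_Q$ acting in $L^2(Q)$, such that
\begin{equation}\label{P}
{\rm rank}\,P\le C(\delta),\qquad\|P^\perp T(k)\|+\|T(k)P^\perp\|\le\delta\quad(k\in\Omega).
\end{equation}
Let $S$ be the union of the cubes with $\|v\|_{L^n(Q)}>\eta$. There are at most $C\eta^{-n}$ of them. One has $\|1_QK^t1_{Q'}\|\le C\|v\|_{L^n(Q)}\|v\|_{L^n(Q')}$, and this block vanishes unless ${\rm dist}(Q,Q')\le2t$. Therefore
\[
\|(1-1_S)K\|\le C\sum_t\min(t^n\eta,t^{-1/n})\le\delta/4
\]
for a suitable $\eta=\eta(\delta)$. For $Q\subset S$, let $\zeta_Q$ be a translate of a fixed cutoff function, equal to $1$ on $Q$. Write
\[
1_QK(k)=(1_Qv|D|^{-1})(|D|\zeta_QR_0(k)v),\qquad |D|=\sqrt{-\Delta}.
\]
The second factor is uniformly bounded. Indeed, if $\|f\|\le1$, then $u=R_0(k)vf$ is bounded in $L^q$, $1/q=1/2-1/n$, and $-\Delta u=vf+k^2u$ with $vf$ bounded in $H^{-1}$. By Cwikel's theorem \cite{cw}, the $m$-th singular value of the first factor is at most $C\|v\|_nm^{-1/n}$. So for any $\eta'>0$ there is a subspace $X_Q\subset L^2(Q)$ of dimension at most $C(\eta')$ such that ${\rm dist}(1_QK(k)f,X_Q)\le\eta'\|f\|$ for all $f$ and all $k\in\Omega$. Let $P_Q$ project onto $X_Q+UX_Q$ if $Q\subset S$, and let $P_Q=0$ otherwise. For small $\eta'$, both $P^\perp K$ and $P^\perp UK$ have norm at most $\delta/2$. As $K(k)^*=K(-\bar k)$, (\ref{P}) follows.

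Define $\omega_Q=1+{\rm dist}(Q,Q')$ on each cube $Q'$. This weight commutes with $P$, and it is comparable to $\w{x-x_Q}$ for $x_Q\in Q$. Fix $1/2-\alpha<a<a'<1/2$. Interpolation between (\ref{P}) and Lemma \ref{weight} (a) with exponent $a'$ gives
\begin{equation}\label{small}
\|\omega_Q^{a}P^\perp T\omega_Q^{-a}\|+\|\omega_Q^{-a}TP^\perp\omega_Q^{a}\|\le C\delta^{1-a/a'} .
\end{equation}
We fix $\delta\le1/8$ so that the right side is at most $1/8$. For $|\lambda|\le4$, put
\[
Y(k)=T(1+\lambda P^\perp T)^{-1}=(1+\lambda TP^\perp)^{-1}T,\qquad F(k,\lambda)=\det(1+\lambda PYP).
\]
Then
\begin{equation}\label{fact}
1+\lambda T=(1+\lambda PY)(1+\lambda P^\perp T).
\end{equation}
The algebraic multiplicity of an eigenvalue $k^2$ equals the multiplicity of $k$ as a characteristic value of the analytic family $1+\lambda T$ (\cite{fr3}). By (\ref{fact}) and \cite{gs}, it is the order of $k$ as a zero of $F(\cdot,\lambda)$. Moreover,
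\[
Y(k)-Y(k')=(1+\lambda T(k)P^\perp)^{-1}(T(k)-T(k'))(1+\lambda P^\perp T(k'))^{-1}.
\]
Hence, by (\ref{small}) and Lemma \ref{weight} (b),
\[
\|P_Q(Y(k)-Y(k'))P_{Q'}\|\le4\|\omega_Q^{-a}(K(k)-K(k'))\omega_{Q'}^{-a}\|\le C|k-k'|^{2/3}.
\]
Since the rank of $P$ is bounded, Lemma \ref{quant} applies to $F$ with $M=M(n,A)$. \ef

There are infinitely many scales $j$, but only a controlled number of them can carry eigenvalues.

\begin{lemma}\label{scales}
There is $p>0$ such that, for $0<\eps<1$ and all but at most $C\eps^{-p}$ integers $j$,
\begin{equation}\label{quiet}
\|(T(0)-T(k))T(k)\|\le\eps\qquad\mbox{for all }k\in2^j\Omega .
\end{equation}
\end{lemma}

\pf Let $m_j=\sup_x2^{j(n-2)}\int_{|y-x|\le2^{-j}}|V|$, and let $0<\eta<1$. Suppose $m_0>\eta$, and take a unit ball on which $\int|V|>\eta$. For suitable constants, the parts of this integral where $|V|<c\eta$ and where $|V|>C\eta^{-2}$ are each less than $\eta/4$. By H\"older's inequality and scaling, $m_j>\eta$ therefore implies
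\[
\int_{\{c\eta\le4^{-j}|V|\le C\eta^{-2}\}}|V|^{n/2}\ge c\eta^{n/2}.
\]
A point belongs to at most $C\ln(2/\eta)$ of these sets. Hence $m_j>\eta$ for at most $C\eta^{-n}$ integers $j$.

It now suffices to show that for every dyadic $\ell\ge2$ and $k\in 2^j\Omega$,
\begin{equation}\label{prod}
\|(T(0)-T(k))T(k)\|\le C\kappa,\qquad\kappa=\ell^{-1/n}+\ell^{2n}m_j .
\end{equation}
Indeed, one then takes $\ell\simeq C\eps^{-n}$ and $\eta=c\eps\ell^{-2n}$. By scaling we assume $j=0$.

Let $G_<$ and $G_>$ be the restrictions of $G_0$ to $\{|z|<1/\ell\}$ and $\{|z|>\ell\}$, and let $T_<$, $T_>$ be the corresponding parts of $T(0)$. They are bounded uniformly in $\ell$. By Schur's test with the function $v$, a kernel bounded by $C\ell^{n-2}v(x)v(y)1_{\{|x-y|\le2\ell\}}$ defines an operator of norm at most $C\ell^{2n}m_0$. We also have $|G_k-G_0|\le C\ell^{-1}|z|^{2-n}$ for $|z|<1/\ell$, and $\sum_{t>\ell}\|K^t\|\le C\ell^{-1/n}$. Consequently,
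\[
T(k)=T_<+O(\kappa),\qquad T(0)=T_<+T_>+O(\kappa).
\]
Define $p_\pm$ by $1/p_\pm=1-2/n\pm1/(2n)$. Both $\|G_<\|_{p_+}$ and $\|G_>\|_{p_-}$ are $O(\ell^{-1/2})$. The inequalities of H\"older and Young give
\[
\|T_>T_<\|\le\|v\|_n\|G_>\|_{p_-}\|V\|_{n/2}\|G_<\|_{p_+}\|v\|_n\le C\ell^{-1}.
\]
They apply because the largest reciprocal exponent of the intermediate functions is $1/2+3/(2n)\le1$. This proves (\ref{prod}). \ef

\noindent{\bf Proof of Theorem \ref{th3}.} By Cwikel's theorem, there is an orthogonal projection $P$ of bounded rank with $\|P^\perp T(0)\|\le1/8$. Use it to define $Y$ and $F(\lambda)$ at $k=0$ as above. By (\ref{fact}) and Cramer's rule, $\|(1+\lambda T(0))^{-1}\|\le C/|F(\lambda)|$. Lemma \ref{quant}, applied to this function independent of $k$, shows that
\[
\|(1+\lambda T(0))^{-1}\|<1/\eps
\]
for $|\lambda|\le1$ outside a set of area at most $C\eps^c$. Consider the identity
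\[
\big(1+\lambda(T(0)-T(k))\big)(1+\lambda T(k))=1+\lambda T(0)+\lambda^2(T(0)-T(k))T(k).
\]
For these $\lambda$, it shows that $1+\lambda T(k)$ is injective whenever (\ref{quiet}) holds. So all the eigenvalues come from the at most $C\eps^{-p}$ exceptional scales of Lemma \ref{scales}, which do not depend on $\lambda$. We apply Proposition \ref{one} to each of these scales, with $\eps$ replaced by $\eps^{1+p/c}$. Outside a set of total area at most $C\eps^c$, we obtain
\[
N(\lambda V)\le C\eps^{-p-\frac32(1+p/c)} .
\]
As $\eps\in\,]0,1[$ is arbitrary, this is (\ref{clr}). \ef

\section{Large sets of exceptional couplings}

We now show that the curves $\beta$ of Section 2 can be as rough as the estimates of Section 3 allow. The construction uses lacunary series, in the spirit of the Peano curves of Salem and Zygmund \cite{sz}. They are taken lacunary in the energy $k^2$ rather than in $k$, which gains half a power in the decay of the potential.

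Let $1<\rho<3/2$ and $s=\rho-1/2$. Let $b$ be a large even integer and put $\delta=b^{-s}$, so that $b^{-1}\ll\delta\ll b^{-1/2}$. Let $\vC$ be the set of real numbers
\[
x=[x]+\sum_{j\ge0}d_jb^{-j-1},\qquad d_j\in\{0,2,\dots,b-2\},
\]
where $[x]$ is the integer part. Every non-empty relatively open subset of $\vC$ has dimension $\ln(b/2)/\ln b$. Let $\zeta_0=(1+i)/2$ and $D_0=\{|\zeta-\zeta_0|\le1/4\}$.

\begin{lemma}\label{lac}
There is a polynomial $p(\zeta)$ in $e^{2\pi i\zeta}$ such that $g(z)=\sum_{j\ge0}\delta^jp(b^jz)$, $\Im z\ge0$, has the following properties.

(a). If $x,x'\in\vC$, $[x]=[x']$, and their digits first differ at the index $j$, then $\delta^{j+1}\le|g(x)-g(x')|\le5\delta^j$.

(b). If $x\in\vC$, $j\ge0$, $\zeta\in D_0$ and $z=b^{-j}([b^jx]+\zeta)$, then
\[
|\delta^{-j}(g(z)-g(x))-20(\zeta-\zeta_0)|\le4 .
\]
\end{lemma}

\pf For each allowed digit $d$, let $S_d=[d/b,(d+1)/b]+i[0,1/b]$. Choose points $c_d$ in the unit disc at mutual distances at least $b^{-1/2}$. The map $\zeta\mapsto e^{2\pi i\zeta}$ sends the $S_d$, the disc $D_0$ and $\{\Im\zeta\ge1\}\cup\{i\infty\}$ onto disjoint closed Jordan domains. By Runge's theorem on slightly larger domains, we can choose $p$ with
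\begin{gather*}
|p-c_d|+|p'|\le\delta\ \mbox{ on }S_d,\qquad|p-20(\zeta-\zeta_0)|\le1\ \mbox{ on }D_0,\\
|p|\le1\ \mbox{ for }\Im\zeta\ge1 .
\end{gather*}
Note that $b^lx\in S_{d_l}+\bZ$ for all $l\ge0$. For $l<j$, the points $b^lx$, $b^lx'$ and $b^lz$ lie in the same translate of $S_{d_l}$, within distance $2b^{l-j}$ of one another. As $b\delta\ge2$, the terms with $l<j$ contribute at most $2\delta^{j+1}$ to either difference. For $l>j$, one has $|p|\le2$ at all three points, because $\Im(b^lz)\ge1$. These terms contribute at most $8\delta^{j+1}$.

In (a), the term $l=j$ has modulus between $(b^{-1/2}-2\delta)\delta^j$ and $4\delta^j$. In (b), it differs from $20(\zeta-\zeta_0)\delta^j$ by at most $3\delta^j$. Both assertions follow for large $b$. \ef

\noindent{\bf Proof of Theorem \ref{th1} (c).} Let $u$ be the regular radial solution of $-\Delta u=\zeta u$ (the even one if $n=1$). Let $\mu(\zeta)$ be the logarithmic derivative of $r^{(n-1)/2}u$ at $r=1$. The function $\mu$ has a simple pole at the first Dirichlet eigenvalue of the unit ball. So it has an injective holomorphic right inverse $\nu$, defined on some set $\{|w|>w_0\}$. Fix $k_0>2w_0$ such that $x_0=k_0^2$ is an integer. Then $x_0\in\vC$.

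Let $\chi\in C_0^\infty(]0,\infty[)$ be equal to $1$ near $k_0$, and write $\chi(k)g(k^2)=\int_\bR\hat g(t)e^{2ikt}dt$. For $\tau\ge1$, the integral $\int\chi(k)e^{i\tau k^2-2ikt}dk$ is $O(\tau^{-1/2})$, and it is $O((\tau+|t|)^{-N})$ for all $N$ unless $t$ is comparable to $\tau$. The same holds with $k\chi$ in place of $\chi$. Summing the series for $g$, we get
\[
|\hat g(t)|+|\hat g'(t)|\le C\w{t}^{-s-1/2}=C\w{t}^{-\rho}.
\]
For small $\eps>0$, we apply Theorem \ref{thA} to $A_0(t)=\eps(\hat g(t)-\hat g(0)e^{-t})$. It provides a function $f$ with $|f|\le C\eps$ and a potential $W$. For real $k$ near $k_0$,
\[
f(k)-\eps g(k^2)=-\eps\int_{-\infty}^0\hat g(t)e^{2ikt}dt-\frac{\eps\hat g(0)}{1-2ik}.
\]
The left side extends holomorphically above the real axis, and the right side below it. By Morera's theorem, $f(k)=\eps g(k^2)+h(k)$ with $h$ holomorphic in a full neighborhood of $k_0$.

Let $V=1_{\{r<1\}}$, where $r=|x|$, and
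\[
V_0=1_{\{r\ge1\}}\Big(W(r-1)-\frac{(n-1)(n-3)}{4r^2}\Big).
\]
Then (\ref{sr}) holds. To check (\ref{nd}), fix a real $k\ne0$. If $k$ is singular, the equation $H(\lambda)u=k^2u$ has a non-zero outgoing solution, which we may take in a single spherical harmonic. For $r>1$, the radial equation has an integrable potential and does not involve $\lambda$, so its outgoing solution is unique up to a factor. Hence $k^2-\lambda$ is an eigenvalue of the Laplacian on the unit ball, in that harmonic, with a fixed Robin or Dirichlet condition. This leaves only countably many $\lambda$.

Let $k\in\bC_+$ be near $k_0$ and $z=k^2$. Matching logarithmic derivatives at $r=1$, we see that $z$ is an eigenvalue of $H(\lambda)$ if
\[
\lambda=\Lambda(z):=k^2-\nu\Big(ik\,\frac{1-f(k)}{1+f(k)}\Big).
\]
We have $\Lambda(z)=\Psi(z,g(z))$, where $\Psi$ is holomorphic near $(x_0,g(x_0))$ and $\partial_2\Psi\ne0$ there. For $x\in\vC$ and $z\in\overline\bC_+$ near $x_0$,
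\begin{equation}\label{lin}
\begin{split}
\Lambda(z)-\Lambda(x)={}&\partial_2\Psi(x,g(x))\,(g(z)-g(x))\\
&+O(|z-x|+|g(z)-g(x)|^2).
\end{split}
\end{equation}
In both situations of Lemma \ref{lac}, the remainder is $O(b^{-j}+\delta^{2j})=o(\delta^j)$.

On $\partial D_0$ one has $|20(\zeta-\zeta_0)|=5$. By Lemma \ref{lac} (b), (\ref{lin}) and Rouch\'e's theorem, the equation $\Lambda(z)=\Lambda(x)$ has a solution in $b^{-j}([b^jx]+D_0)$ for every large $j$. These solutions are eigenvalues of $H(\Lambda(x))$, and they converge to $x>0$. Hence $\Lambda(x)\in\Sa$ for all $x\in\vC$ near $x_0$.

By Lemma \ref{lac} (a) and (\ref{lin}), $|\Lambda(x)-\Lambda(x')|\ge c|x-x'|^s$ for $x,x'\in\vC$ near $x_0$. Therefore
\[
\dim\Sa\ge\frac1s\,\frac{\ln(b/2)}{\ln b},
\]
and the right side tends to $2/(2\rho-1)$ as $b\to\infty$. \ef

\begin{rmk}\label{pav}{\rm
The exceptional sets in Theorem \ref{th1} (b) and Theorem \ref{th2} may be non-empty. For $0<\beta<1/2$, Pavlov \cite{pav2} found a real $Q(r)=O(e^{-cr^\beta})$ and a non-real $h$ such that $-d^2/dr^2+Q$, with the condition $y'(0)=hy(0)$, has eigenvalues accumulating at a positive number. A Darboux transformation carries this example to $\bR^3$. Let $\varphi''=(Q+1)\varphi$, $\varphi(0)=1$, $\varphi'(0)=h$. Since $\Im(\varphi'\bar\varphi)=\Im h\ne0$, the function $\varphi$ has no zeros and is not the decaying solution. So $m=\varphi'/\varphi$ tends to $1$, and the equation $m'=Q+1-m^2$ gives $m'=O(e^{-cr^\beta})$. The map $y\mapsto(y'-my)/r$ sends Pavlov's eigenfunctions to radial eigenfunctions of $-\Delta+(Q-2m')(|x|)$ on $\bR^3$, with the same eigenvalues.}
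\end{rmk}

\appendix
\section{An inverse problem on the half-line}

This appendix contains the construction of a potential with prescribed Weyl function which was used in Section 6. The method is a variant, for a first order system, of Simon's $A$-equation \cite{si}. Its cubic nonlinearity allows any $\rho>1$.

\begin{theorem}\label{thA}
For $\rho>1$ there is $\eps_0>0$ with the following property. Let $A_0\in C^1([0,\infty[)$ satisfy $A_0(0)=0$ and $|A_0|+|A_0'|\le\eps_0(1+t)^{-\rho}$, and put $f(k)=\int_0^\infty A_0(t)e^{2ikt}dt$. Then there is a potential $W$ on $[0,\infty[$, with $|W(x)|\le C(1+x)^{-\rho}$, such that for every $k\in\bC_+$ the equation $-y''+Wy=k^2y$ has an exponentially decaying solution with
\[
y(0)=1+f(k),\qquad y'(0)=ik(1-f(k)).
\]
\end{theorem}

\pf For functions of $x,t\ge0$, write $A*B$ for the convolution over $[0,t]$ in the second variable. Consider the space of functions $A$ such that $A$ and $\partial_tA$ are continuous, with the norm $\|A\|_\rho=\sup(1+x+t)^\rho(|A|+|\partial_tA|)$. Since $\partial_t(A*B)=B(x,0)A+A*\partial_tB$, one has
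\[
|A*B|+|\partial_t(A*B)|\le C\|A\|_\rho\|B\|_\rho(1+x)^{1-\rho}(1+x+t)^{-\rho}.
\]
The function $(1+x)^{1-2\rho}$ is integrable. So the integral term in the equation
\[
A(x,t)=A_0(x+t)+\int_0^xA(x',0)\,(A*A)(x',x+t-x')\,dx'
\]
comes from a bounded trilinear map. For small $\eps_0$, the contraction principle gives a solution. It is of class $C^1$ and satisfies $\partial_xA=\partial_tA+A(x,0)\,A*A$.

Put $q(x)=-A(x,0)$. Then $q(0)=0$ and $q'(x)=-\partial_tA(x,0)$, so $W=q'+q^2$ has the required decay. The function $\phi(x)=\int_0^\infty A(x,t)e^{2ikt}dt$ is bounded and satisfies
\[
\phi'=-2ik\phi+q(1-\phi^2),\qquad\phi(0)=f(k).
\]
Let $y_+=\exp\int_0^x(ik+q\phi)$ and $y_-=\phi y_+$. Then $y_\pm'=\pm iky_\pm+qy_\mp$. It follows that $y=y_++y_-$ satisfies $y'=qy+ik(y_+-y_-)$ and $y''=(W-k^2)y$. It decays exponentially and has the stated initial values. \ef

\end{document}
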